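# Connection formulae for the degenerated asymptotic solutions of the higher fourth Painlevé systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $g$, we find the solutions of the Noumi–Yamada system $A^{(1)}_{2g}$ that have power asymptotics along a coordinate half-axis, and we evaluate their Stokes jumps. For non-resonant parameters we locate these solutions on an explicit monodromy manifold and connect their asymptotic parameters on different half-axes.

## 1. Introduction

The subject of this paper is the system of Noumi and Yamada [16],

$$
f_j'=f_j\sum_{r=1}^{2g}(-1)^{r-1}f_{j+r}+\alpha_j,\qquad \sum_j f_j=x,\qquad \sum_j\alpha_j=1, \tag{1}
$$

where $j\in\mathbb Z/N\mathbb Z$ and $N=2g+1$. It has order $2g$. For $g=1$, the function $y(X)=-\sqrt2 f_1(\sqrt2X)$ solves the fourth Painlevé equation P4,

$$
y''=\frac{(y')^2}{2y}+\frac32y^3+4Xy^2+2(X^2-a)y-\frac b{2y},\qquad a=\alpha_0-\alpha_2,\quad b=4\alpha_1^2 .
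$$

A degenerated, or truncated, solution is a power series background plus exponentially small terms that carry the free constants. For P4, Kapaev [10] expressed these constants through the monodromy data and found their jumps on the Stokes rays, building on his work with Its [9]. Lin, Dai and Tibboel [11] and X. Xia [26] later studied existence and Borel summation. J. Xia, Xu and Zhao [25] obtained further connection formulae for the Clarkson–McLeod family.

Less is known for $g\ge2$. System (1) is equivalent to the periodic dressing chain of Veselov and Shabat [23], [1], whose $2\times2$ transition matrix was studied by Takasaki [21]. Matsuda [13] computed Laurent expansions at infinity for $g=2$. Gómez-Ullate, Grandati and Milson [7] classified the rational solutions. Takei [22] examined the Stokes geometry in the presence of a large parameter, and van der Put and Top [19] described the monodromy spaces of the $N\times N$ Lax pair. We know of no earlier evaluation of Stokes constants or connection formulae at infinity for $g\ge2$.

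Here we obtain them for all $g$. The system has $4^g$ formal power solutions, labelled by the subsets $I\subset\{0,\dots,N-1\}$ with $|I|\le g$. Each is the background of an $|I|$-parameter family of solutions. The Stokes jump in this family is given, to all orders, by the residues of one ratio of gamma functions.

Kapaev used Bäcklund transformations to fix the dependence of the asymptotic constants on the parameters up to periodic factors. Our idea is to use a difference equation in the spectral parameter instead, where large-parameter asymptotics fix the periodic factors too. The monodromy data are then the entries of a connection matrix in the sense of Birkhoff [2], [3]. They are linked to the exponentially small terms by an exact convergent formula for the difference of two solutions. Formulae of this kind go back to Hochstadt [8]; see also McKean and Trubowitz [14].

Section 2 constructs the monodromy manifold. Section 3 introduces the formal solutions and their Borel sums, and Section 4 computes the monodromy data of degenerated solutions. Section 5 contains the Stokes jumps, for all parameters, and the classification by monodromy data, for non-resonant parameters. Section 6 gives the connection formulae between different half-axes.

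Two questions are left aside. For resonant parameters we prove only that our conditions on the monodromy data are necessary; for $g=1$ that case is treated in [10]. We also do not compute the Stokes constants on the diagonal rays $\arg x=\pi/4+\pi n/2$.

## 2. The system as a monodromy preserving deformation

Put $f_j=-(w_j+w_{j+1})$ and $\alpha_j=\lambda_{j+1}-\lambda_j$, where $w_{j+N}=w_j$ and $\lambda_{j+N}=\lambda_j+1$. Since $N$ is odd, $f$ determines $w$, and (1) becomes the dressing chain

$$
(w_j+w_{j+1})'+w_{j+1}^2-w_j^2=\lambda_j-\lambda_{j+1},\qquad \sum_j w_j=-\frac x2 . \tag{2}
$$

Sums and products without a range run over $0\le j<N$. We write

$$
W(\phi,\chi)=\phi\chi'-\phi'\chi,\qquad \gamma(z)=\frac{\Gamma(z)}{\sqrt{2\pi}},\qquad t=e^{2\pi i\lambda},\qquad t_j=e^{2\pi i\lambda_j}.
$$

The parameters are called *non-resonant* if $t_0,\dots,t_{N-1}$ are distinct.

Every solution of (2) is meromorphic in $\mathbb C$. To see this, let $(\Sigma y)_j=y_{j+1}$. Then (2) is the compatibility condition of the Noumi–Yamada pair

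$$
\Xi_x=(z\Sigma+\operatorname{diag}w_j)\,\Xi,\qquad
-\frac zN\,\Xi_z=\Bigl(z^2\Sigma^2-z\operatorname{diag}(f_j)\Sigma-\operatorname{diag}\bigl(\lambda_j-\tfrac jN\bigr)\Bigr)\Xi .
$$

The matrix $\Sigma^2$ has distinct eigenvalues, and $x$ enters the formal exponents at $z=\infty$ linearly. By the Malgrange–Miwa theorem [12], [15], [18], an isomonodromic deformation with distinct leading eigenvalues at its irregular poles is meromorphic on the universal covering of the deformation space. This is our only use of the $N\times N$ pair.

Define the potentials

$$
u_j=w_j'+w_j^2+\lambda_j,\qquad\text{so that}\qquad u_{j+1}=-w_j'+w_j^2+\lambda_j,\quad u_{j+N}=u_j+1 . \tag{3}
$$

If $\psi_j''=(u_j-\lambda)\psi_j$, then $\psi_{j+1}=(\partial-w_j)\psi_j$ solves the same equation with $u_{j+1}$, and $(\partial+w_j)\psi_{j+1}=(\lambda_j-\lambda)\psi_j$. This step multiplies Wronskians by $\lambda-\lambda_j$. Hence $T=(\partial-w_{N-1})\cdots(\partial-w_0)$ maps solutions of

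$$
\psi''=(u-\lambda)\psi,\qquad u=u_0, \tag{4}
$$

to solutions with $\lambda-1$ in place of $\lambda$. It multiplies Wronskians by $p(\lambda)=\prod(\lambda-\lambda_j)$.

The chain is invariant under the shift $j\mapsto j+1$ and under the rotation

$$
w_j^\circ(x)=-iw_{-j-1}(ix),\qquad \lambda_j^\circ=-\lambda_{-j-1},\qquad u^\circ(x)=-u(ix). \tag{5}
$$

With principal branches of the roots and of $\log\Gamma$, put

$$
\kappa_0=-\kappa_2=-\sqrt{-\lambda},\qquad E_0=E_2=(2\sqrt{-\lambda})^{-1/2}\prod\gamma(\lambda_j-\lambda)^{-1/2},
$$

$$
\kappa_1=-\kappa_3=i\sqrt\lambda,\qquad E_1=E_3=(2\sqrt\lambda)^{-1/2}\prod\gamma(1+\lambda-\lambda_j)^{-1/2}.
$$

**Proposition 2.1.** *Equation (4) has unique solutions $\Psi_n(x,\lambda)$, $n\in\mathbb Z/4\mathbb Z$, entire in $\lambda$, with the following two properties. First,*

$$
T\Psi_n(\lambda)=i^np(\lambda)\Psi_n(\lambda-1)\quad(n=0,2),\qquad T\Psi_n(\lambda)=i^{nN}\Psi_n(\lambda-1)\quad(n=1,3). \tag{6}
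$$

*Second, as $\lambda\to\infty$ in any half-plane $(-1)^n\operatorname{Re}\lambda\le\mathrm{const}$, locally uniformly in $x$ away from the poles of $w$,*

$$
\Psi_n=E_ne^{x\kappa_n}\bigl(1+O(\kappa_n^{-1})\bigr),\qquad \frac{\Psi_n'}{\Psi_n}=\kappa_n+\frac u{2\kappa_n}+O(\kappa_n^{-2}). \tag{7}
$$

*The Wronskians $W_{ab}=W(\Psi_a,\Psi_b)$ satisfy*

$$
W_{02}=\prod\gamma(\lambda_j-\lambda)^{-1},\qquad W_{13}=-i\prod\gamma(1+\lambda-\lambda_j)^{-1}. \tag{8}
$$

*Proof.* Let $n=0$ or $2$, and let $\kappa=\kappa_n$. On vectors $Y=(\psi,\psi')^T$, the operator $T$ acts as a matrix $\mathbf T$, polynomial in $\lambda$, with $\det\mathbf T=p$. For fixed $x$, relation (6) is the difference system $\mathbf TY(\lambda)=i^npY(\lambda-1)$. We solve it first and verify (4) afterwards.

Let $\omega_j$ be the ratio of the second component to the first after $j$ factors of $\mathbf T$ have been applied. The system requires

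$$
(\omega_j-w_j)(\omega_{j+1}+w_j)=\lambda_j-\lambda,\qquad \omega_N(\lambda)=\omega_0(\lambda-1). \tag{9}
$$

Substitute $\omega_j=\kappa+u_j/(2\kappa)+\zeta_j/\kappa^2$. By (3), this gives

$$
\zeta_j+\zeta_{j+1}=-w_jw_j'+\kappa^{-1}Q_j\quad(0\le j<N),\qquad \zeta_N(\lambda)=\zeta_0(\lambda-1)+\kappa^{-1}Q_N .
$$

The $Q_j$ are polynomials in the unknowns, with coefficients holomorphic in $\kappa^{-1}$ near zero.

We work in the Banach algebra of functions

$$
\zeta(\lambda)=\zeta_\infty+\int_0^\infty e^{\lambda s}\hat\zeta(s)\,ds,\qquad \|\zeta\|=|\zeta_\infty|+\int_0^\infty e^{-Rs}|\hat\zeta(s)|\,ds .
$$

Here $\|\kappa^{-1}\|=R^{-1/2}$, and the shift $\lambda\mapsto\lambda-1$ multiplies $\hat\zeta$ by $e^{-s}$. After elimination of $\zeta_N$, the leading linear part acts as a matrix with determinant $1+e^{-s}$, because $N$ is odd. Its inverse is therefore bounded uniformly in $R$.

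For large $R$, the contraction principle gives a solution that is holomorphic in $x$ and bounded for $\operatorname{Re}\lambda\le-R$. Solving (9) for $\omega_j$ in terms of $\omega_{j+1}$ carries the bound to all large $\lambda$ in any left half-plane.

The first component $\Psi$ of $Y$ must satisfy $a(\lambda)\Psi(\lambda)=i^np\Psi(\lambda-1)$, where $a=\prod(\omega_j-w_j)$. Since $\sum w_j=-x/2$,

$$
\log\frac a{\kappa^N}=\frac x{2\kappa}+\frac{\sum\lambda_j-\frac12}{2\kappa^2}+O(\kappa^{-3}).
$$

For $\mathcal E=E_ne^{x\kappa}$, it follows that

$$
q(\lambda)=\frac{i^np(\lambda)\,\mathcal E(\lambda-1)}{a(\lambda)\,\mathcal E(\lambda)}=1+O(\kappa^{-3}).
$$

So we take $\Psi=\mathcal E\prod_{r\ge0}q(\lambda-r)$. This defines vectors $Y_0,Y_2$ with the asymptotics (7). The relation $Y(\lambda)=i^n(\operatorname{adj}\mathbf T)Y(\lambda-1)$ continues them to entire functions. The product $\det(Y_0,Y_2)\prod\gamma(\lambda_j-\lambda)$ is 1-periodic and tends to 1, which proves the first formula in (8).

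Now let $Y^*$ solve the same system as $Y_n$, be holomorphic in a left half-plane, and satisfy $Y^*/E_n=O(e^{C|\kappa|})$ there. Its coordinates in the basis $Y_n,Y_{n+2}$ are respectively periodic and antiperiodic. They are entire and grow subexponentially, so the first is constant and the second is zero. This proves uniqueness.

The same argument applies to

$$
Y^*=\partial_xY_n-\begin{pmatrix}0&1\\u-\lambda&0\end{pmatrix}Y_n,
$$

which solves the difference system by (2). Its first component is $o(\Psi)$, so $Y^*=0$. This is (4).

Finally, define $\Psi_1$ and $\Psi_3$ by $\Psi_{n+1}(ix,-\lambda)=\Psi_n^\circ(x,\lambda)$ for $n=0,2$. In the variable $ix$ we have $T^\circ=i^N(\partial+w_0)\cdots(\partial+w_{N-1})$, and $TT^\circ=-i^Np(\lambda+1)$ on solutions of (4). Thus (6)–(8) for odd $n$ follow from the even case. ∎

By uniqueness, $\Psi_n^\circ(x,\lambda)=\Psi_{n+1}(ix,-\lambda)$ holds for all $n$. Also by uniqueness, the shift $j\mapsto j+1$ replaces $\Psi_n$ by $i^n(\lambda-\lambda_0)^{-1}(\partial-w_0)\Psi_n$ for even $n$, and by $i^{-n}(\partial-w_0)\Psi_n$ for odd $n$.

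**Proposition 2.2.** *Let $\theta=N\lambda-\sum\lambda_j+g$. There are polynomials $P_0,\dots,P_3$ of degree at most $g$, independent of $x$ and with $P_n(0)=1$, such that*

$$
\begin{aligned}
W_{01}&=ie^{i\pi\theta/2}P_0(1/t),&\qquad W_{12}&=-ie^{-i\pi\theta/2}P_1(t),\\
W_{23}&=-ie^{i\pi\theta/2}P_2(1/t),& W_{30}&=ie^{-i\pi\theta/2}P_3(t).
\end{aligned} \tag{10}
$$

*They lie on the monodromy manifold*

$$
P_1(t)P_3(t)-\frac{t^N}{\prod t_j}\,P_0(1/t)P_2(1/t)=\prod\Bigl(1-\frac t{t_j}\Bigr). \tag{11}
$$

*The shift preserves them, and $P_n^\circ=P_{n+1}$.*

*Proof.* By (6), $e^{-i\pi\theta/2}W_{01}$ is entire and 1-periodic. As $\operatorname{Im}\lambda\to-\infty$ in a vertical strip, we have $\kappa_0=-\kappa_1$ and

$$
\bigl(\gamma(z)\gamma(1-z)\bigr)^{-1/2}\sim e^{-i\pi(z-1/2)/2},\qquad z=\lambda_j-\lambda .
$$

So (7) gives $e^{-i\pi\theta/2}W_{01}\to i$. As $\operatorname{Im}\lambda\to+\infty$, it gives the bound $|t|^{-N/2}e^{O(|\lambda|^{1/2})}$. This proves the first formula in (10).

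The other three follow by rotation, since $W^\circ_{ab}(\lambda)=iW_{a+1,b+1}(-\lambda)$ and $\theta^\circ(\lambda)=-\theta(-\lambda)-1$. Equation (11) is the identity $W_{01}W_{23}+W_{03}W_{12}=W_{02}W_{13}$. The shift multiplies each $W_{n,n+1}$ by a constant, so it preserves the normalized polynomials. ∎

For two solutions $w,\tilde w$ with the same parameters, put

$$
\Phi_L=\frac{\Psi_2\tilde\Psi_0-\Psi_0\tilde\Psi_2}{W_{02}},\qquad \Phi_R=\frac{\Psi_3\tilde\Psi_1-\Psi_1\tilde\Psi_3}{W_{13}}. \tag{12}
$$

By (7), in left and right half-planes respectively,

$$
\Phi_{L,R}=o(1),\qquad \partial_x\Phi_{L,R}=\frac{\tilde u-u}{2\lambda}+o(\lambda^{-1}). \tag{13}
$$

**Proposition 2.3.** *For non-resonant parameters, the polynomials $P_n$ determine the solution.*

*Proof.* Suppose $w$ and $\tilde w$ have the same $P_n$. Then the same matrix relates their bases $(\Psi_0,\Psi_2)$ and $(\Psi_1,\Psi_3)$, so $\Phi_L=\Phi_R$. By non-resonance, $W_{02}$ and $W_{13}$ have no common zeros. The common function is therefore entire, and it vanishes by (13).

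Thus $\tilde\Psi_1/\Psi_1=\tilde\Psi_3/\Psi_3$. This ratio has square 1 by (8), and it equals 1 by (7). The same holds for the shifted solutions, so $(\partial-w_0)\Psi_1=(\partial-\tilde w_0)\Psi_1$. Hence $w_0=\tilde w_0$, and likewise $w_j=\tilde w_j$ for every $j$. ∎

## 3. Degenerated asymptotic solutions

Let $I\subset\{0,\dots,N-1\}$ have $m\le g$ elements. Put

$$
k=N-2m,\qquad \sigma_j=\begin{cases}1,&j\in I,\\-1,&j\notin I,\end{cases}\qquad \mu=-\sum\sigma_j\lambda_j .
$$

We call $w$ *degenerated of type $I$* on the ray $\arg x=\pi n/2$ if, along that ray and for some constants $b_j$,

$$
w_j=\frac{\sigma_jx}{2k}+\frac{b_j}x+O(x^{-3}). \tag{14}
$$

This covers every solution with an asymptotic expansion in integer powers of $x$. Indeed, (2) forces the highest coefficients of the $w_j$ to be equal up to sign. An odd number of them cannot cancel, so the growth is linear. The same comparison removes the terms $x^0$ and $x^{-2}$. Because of (5), it suffices to study the positive axis.

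From (2) and (14) we get $w_j'=\sigma_j/(2k)+O(x^{-2})$, and hence

$$
u_j=\frac{x^2}{4k^2}+e_j+O(x^{-2}),\qquad e_j-e_{j+1}=\frac{\sigma_j}k,\qquad e_j+e_{j+1}=2\lambda_j+\frac{2\sigma_jb_j}k .
$$

Multiply the last two relations and sum over $j$, using $\sum b_j=0$ and $e_N=e_0+1$. The result is $e_0=\mu/k-\frac12$.

In the variables $\tau=x^2$ and $y_j=w_j/x-\sigma_j/(2k)$, the chain becomes a system on the hyperplane $\sum y_j=0$:

$$
\frac{dy}{d\tau}=\mathbf Ay+Q(y)+\tau^{-1}B(y),\qquad \mathbf A=\frac1{2k}(1+\Sigma)^{-1}(1-\Sigma)\operatorname{diag}\sigma_j . \tag{15}
$$

Here $Q$ is quadratic and $B$ is affine. On $\mathbb C^N$,

$$
2\det(\xi-2k\mathbf A)=\prod(\xi-\sigma_j)+\prod(\xi+\sigma_j)=(\xi^2-1)^m\bigl[(\xi+1)^k+(\xi-1)^k\bigr].
$$

The root $\xi=0$ is simple, and the image of $\mathbf A$ lies in the hyperplane. So on the hyperplane, $\mathbf A$ has the eigenvalues $\pm1/(2k)$, each of multiplicity $m$, and $k-1$ nonzero imaginary eigenvalues.

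We use the following theorem [20], [4]. An analytic system such as (15), with $\mathbf A$ invertible, has a unique formal solution $\sum_{r\ge1}y^{(r)}\tau^{-r}$. This series is Borel summable, to a true solution, along every ray that contains no eigenvalue of $-\mathbf A$.

Summing on the two sides of the positive axis gives solutions $w^+$ and $w^-$, with potentials $u^\pm$. They have the same asymptotic series in $-\pi/4<\arg x<\pi/2$ and in $-\pi/2<\arg x<\pi/4$ respectively.

**Lemma 3.1.** *Let $V$ be the space of solutions $v$ of (2) linearized at $w^+$ such that $\sum v_j=0$ and $v=O(e^{-3x^2/8k})$ as $x\to+\infty$. Then $\dim V=m$. The relation*

$$
w=w^++v+O(e^{-2x^2/3k})
$$

*is a one-to-one correspondence between $V$ and the solutions of (2) with $w-w^+=O(e^{-3x^2/8k})$.*

*Proof.* The difference $z=(w-w^+)/x$ satisfies $z_\tau=(\mathbf A+o(1))z+Q(z)$. By Perron's theorem [5, Ch. IV], the exponential growth rates for the linear part are the real parts of the eigenvalues of $\mathbf A$, with their multiplicities. Thus $\dim V=m$, and every nonzero $v\in V$ decays at the exact rate $1/(2k)$ in $\tau$.

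By Gronwall's inequality, the evolution operator satisfies $\|U(\tau,s)\|\le Ce^{(1/2k+\varepsilon)|s-\tau|}$. For large $\tau$, the equation

$$
z(\tau)=\frac vx-\int_\tau^\infty U(\tau,s)Q(z(s))\,ds
$$

is therefore a contraction in the norm $\sup e^{3\tau/8k}|z|$, and its integral term is $O(e^{-3\tau/4k})$. Conversely, every solution $z$ of finite norm satisfies this equation with some $v\in V$. The exact decay rate makes $v$ unique. ∎

## 4. Monodromy data of the degenerated solutions

Let $w$ be degenerated of type $I$ on the positive axis. Put

$$
\Lambda=\lambda-e_0,\qquad \nu=k\Lambda-\tfrac12=k\lambda-\mu+\tfrac{k-1}2 .
$$

Then (4) reads $\psi''=(F+G)\psi$, with $F=x^2/(4k^2)-\Lambda$ and $G=O(x^{-2})$.

We use the Liouville–Green theorem [17, Ch. 6]. On a ray along which $\operatorname{Re}\int F^{1/2}dx$ increases, the recessive solution is a multiple of

$$
F^{-1/4}e^{-\int F^{1/2}dx}(1+\varepsilon),\qquad |\varepsilon|,\ |F^{-1/2}\varepsilon'|\le e^{\mathcal V}-1, \tag{16}
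$$

where

$$
\mathcal V=\int_x^\infty\bigl|F^{-1/4}(F^{-1/4})''-GF^{-1/2}\bigr|\,|dx| .
$$

In particular, (4) has a solution $\psi$, entire in $\lambda$, with

$$
\psi\sim(x/k)^\nu e^{-x^2/4k},\qquad x\to+\infty .
$$

Its Darboux transforms $\psi_j$ are recessive too. For $j\in I$ we get $\psi_{j+1}\sim-(x/k)\psi_j$. For $j\notin I$, the relation $(\partial+w_j)\psi_{j+1}=(\lambda_j-\lambda)\psi_j$ gives $\psi_{j+1}\sim(\lambda-\lambda_j)(k/x)\psi_j$. Therefore

$$
T\psi(\lambda)=(-1)^m\prod_{j\notin I}(\lambda-\lambda_j)\,\psi(\lambda-1). \tag{17}
$$

For any index set $J$, write

$$
\Pi_J(z)=\prod_{j\in J}(1-z/t_j),\qquad \Pi_J^*(z)=\prod_{j\in J}(1-t_jz).
$$

**Theorem 4.1.** *Let the parameters be arbitrary, and let $w$ be degenerated of type $I$ on the positive axis. Then, with $A=\prod_{j\in I}\gamma(\lambda_j-\lambda)$,*

$$
\psi=A\,\Psi_0=\prod_{j\notin I}\gamma(1+\lambda-\lambda_j)\,\bigl(e^{-i\pi\nu/2}\Psi_1+e^{i\pi\nu/2}\Psi_3\bigr). \tag{18}
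$$

*Moreover, $P_0=\Pi_I^*$ and $P_3=\Pi_I$.*

*Proof.* By (6) and (17),

$$
\psi=A(a_0\Psi_0+a_2\Psi_2)=\prod_{j\notin I}\gamma(1+\lambda-\lambda_j)\bigl(a_1e^{-i\pi\nu/2}\Psi_1+a_3e^{i\pi\nu/2}\Psi_3\bigr),
$$

where $a_0,a_1,a_3$ are 1-periodic in $\lambda$ and $a_2$ is antiperiodic. It suffices to find their limits for real $\Lambda\to\pm\infty$ at a fixed large $x>0$.

We compare $\psi$ with $D=k^{-\nu/2}D_\nu(x/\sqrt k)$, where $D_\nu$ is the parabolic cylinder function. The function $D$ solves the equation with $G=0$, and $\psi/D\to1$ as $x\to+\infty$.

For $\operatorname{Re}\Lambda\le-1$, we have $|F|\ge(x^2/4k^2+|\Lambda|)/\sqrt2$. Hence $\mathcal V=O(|\Lambda|^{-1/2})$ on $[x_0,\infty)$. By (16), $\psi/D$ and $\psi'/D'$ tend to 1 as $\Lambda\to-\infty$.

For $\Lambda\to+\infty$, the function $F$ has one simple zero on the ray, and we use the turning point theorem [17, Ch. 11, Theorem 3.1]. It replaces the exponential in (16) by an Airy function and bounds the errors relative to the envelopes of that function and its derivative. The error control integral has two parts. The part depending only on $F$ is $O(\Lambda^{-1})$, by the scaling $x=\sqrt\Lambda\,s$. The other part is

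$$
\int_{x_0}^\infty|G|\,|F|^{-1/2}dx=O(\Lambda^{-1/2}).
$$

So $\psi-D$ and $\psi'-D'$ are small compared with the envelopes of $D$ and $D'$.

For fixed $s$, the classical large-order formulae [6, §8.4] can be written as

$$
D_\nu(s)=\gamma(-\nu)^{-1/2}(2\sqrt{-\nu})^{-1/2}e^{-s\sqrt{-\nu}}(1+o(1)),\qquad \nu\to-\infty,
$$

$$
D_\nu(s)=\gamma(\nu+1)^{1/2}(2\sqrt\nu)^{-1/2}\bigl(2\cos(s\sqrt\nu-\tfrac{\pi\nu}2)+o(1)\bigr),\qquad \nu\to+\infty .
$$

They may be differentiated in $s$. In the same two limits, Stirling's formula gives

$$
k^{\nu+1/2}\gamma(-\nu)\sim\prod\gamma(\lambda_j-\lambda)^{-\sigma_j},\qquad k^{-\nu-1/2}\gamma(\nu+1)\sim\prod\gamma(1+\lambda-\lambda_j)^{-\sigma_j}.
$$

Comparison with (7) now shows that $a_0\to1$ and $a_2=o(e^{-2x\sqrt{-\lambda}})$ as $\Lambda\to-\infty$. It also shows that $a_1,a_3\to1$ as $\Lambda\to+\infty$. By periodicity, (18) follows.

Taking Wronskians of (18) with $\Psi_1$ and $\Psi_3$, and using (8), we find

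$$
W_{01}=ie^{i\pi\nu/2}\prod_{j\in I}2\sin\pi(\lambda_j-\lambda),\qquad W_{30}=ie^{-i\pi\nu/2}\prod_{j\in I}2\sin\pi(\lambda_j-\lambda).
$$

Since $\nu-\theta=-2m\lambda+\mathrm{const}$ and $P_n(0)=1$, these are the stated values of $P_0$ and $P_3$. ∎

## 5. The Stokes phenomenon and the asymptotic parameters

Normalize $\Psi_1$ and $\Psi_3$ so that their Wronskians with $\psi$ equal 1:

$$
\chi_+=-ie^{-i\pi\nu/2}\prod_{j\in I}\gamma(1+\lambda-\lambda_j)\,\Psi_1,\qquad
\chi_-=ie^{i\pi\nu/2}\prod_{j\in I}\gamma(1+\lambda-\lambda_j)\,\Psi_3 .
$$

By (18),

$$
\chi_+-\chi_-=-iS\psi,\qquad S(\lambda)=(2\pi)^{k/2}\,\frac{\prod_{j\in I}\Gamma(1+\lambda-\lambda_j)}{\prod_{j\notin I}\Gamma(1+\lambda-\lambda_j)} . \tag{19}
$$

The functions $\chi_\pm$ can have poles only at the points $\lambda_j-r$, with $j\in I$ and $r\ge1$. All sums of residues below run over these points.

Near such a point, write $\chi_\pm=\eta+\rho_\pm(\lambda)\psi$, where $\eta$ is a solution of (4), holomorphic in $\lambda$, with $W(\psi,\eta)=1$. The principal parts of $\rho_\pm$ do not depend on $x$ or on the choice of $\eta$. They are the asymptotic parameters of $w$. By (19), modulo holomorphic functions,

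$$
\rho_+-\rho_-=-iS . \tag{20}
$$

Let $\hat\psi=(x/k)^\nu e^{-x^2/4k}(1+O(x^{-2}))$ be the formal solution of (4) whose potential is the common asymptotic series of $u^\pm$.

**Theorem 5.1.** *Let the parameters be arbitrary, and let $w,\tilde w$ be degenerated of type $I$ on the positive axis.*

*(i) For all sufficiently large real $x$, and with either choice of sign,*

$$
u-\tilde u=-2\sum\operatorname{Res}\,(\rho_\pm-\tilde\rho_\pm)\,\partial_x(\psi\tilde\psi). \tag{21}
$$

*The series converges absolutely.*

*(ii) The principal parts of $\rho_+$ vanish for $w^+$, and those of $\rho_-$ vanish for $w^-$.*

*(iii) As $x\to+\infty$, we have the complete asymptotic expansions*

$$
u-u^\pm\sim-2\sum\operatorname{Res}\,\rho_\pm\,\partial_x\hat\psi^2,\qquad u^--u^+\sim2i\sum\operatorname{Res}\,S\,\partial_x\hat\psi^2 . \tag{22}
$$

*(iv) The degenerated solutions of type $I$ are exactly the $m$-parameter family of Lemma 3.1.*

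*Proof.* (i) Put $\Phi=\chi_\pm\tilde\psi-\psi\tilde\chi_\pm$. By (19), this does not depend on the sign. Its principal parts are those of $(\rho_\pm-\tilde\rho_\pm)\psi\tilde\psi$. The coefficients in (18) are the same for both solutions, so $\Phi=\Phi_R$.

Expanding $\Psi_1$ and $\Psi_3$ in the basis $\Psi_0,\Psi_2$ gives

$$
\chi_+=\frac{\Psi_2+(W_{12}/W_{01})\Psi_0}{AW_{02}},\qquad \chi_-=\frac{\Psi_2+(W_{32}/W_{03})\Psi_0}{AW_{02}} . \tag{23}
$$

Therefore

$$
\Phi=\Phi_L+h\,\frac{\Psi_0\tilde\Psi_0}{W_{02}},\qquad h=\frac{W_{12}-\tilde W_{12}}{W_{01}}=\frac{W_{32}-\tilde W_{32}}{W_{03}} .
$$

The function $h$ is antiperiodic. By (10), the first expression is bounded as $\operatorname{Im}\lambda\to-\infty$, and the second is bounded as $\operatorname{Im}\lambda\to+\infty$. So $h$ is bounded away from the points $\lambda_j+\mathbb Z$, $j\in I$.

Away from those points, in the left half-plane, (7) gives

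$$
h\,\frac{\partial_x(\Psi_0\tilde\Psi_0)}{W_{02}}=O\bigl(e^{-2x\sqrt{-\lambda}}\bigr). \tag{24}
$$

Integrate $\partial_x\Phi$ over large circles that keep a fixed distance from the poles. By (13) and (24), the sum of its residues equals $(\tilde u-u)/2$. This is (21). Applying (24) on small circles around the poles proves absolute convergence.

(ii) Let $w=w^+$. In a sector of opening less than $\pi/2$, equation (4) has a basis with the formal asymptotics [24, Theorem 12.3]. Choose such a sector containing the rays $\arg x=0$ and $\arg x=3\pi/8$. The basis consists of $\psi$ and a solution

$$
\eta\sim(x/k)^{-\nu-1}e^{x^2/4k},
$$

which is recessive on the second ray. Hence $\eta$ is entire in $\lambda$, $W(\psi,\eta)=1$, and $T\eta(\lambda)$ is proportional to $\eta(\lambda-1)$.

Under $T$, the three solutions $\eta,\chi_+,\chi_-$ have the same multiplier, because each has Wronskian 1 with $\psi$. So

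$$
\eta=\chi_++b(\lambda)(\chi_--\chi_+)
$$

with a 1-periodic function $b$.

Fix a large $x$ on the ray $\arg x=3\pi/8$, and let $\Lambda\to+\infty$. By (7), $|\chi_-/\chi_+|\to\infty$. If $b(\lambda_*)\ne0$ at a point with real $\Lambda$, it follows that $\eta'/\eta\sim-i\sqrt\lambda$ along the sequence $\lambda_*+r$, $r\to\infty$.

On the other hand, on this ray

$$
e^{3\pi i/4}F=-\frac{i|x|^2}{4k^2}+e^{-i\pi/4}\Lambda .
$$

Thus (16) applies with $\mathcal V=O(\Lambda^{-1/2})$, and it gives $\eta'/\eta\sim+i\sqrt\lambda$. Hence $b=0$, and $\chi_+=\eta$ is entire. For $w^-$, use the ray $\arg x=-3\pi/8$.

(iii) Let $\operatorname{Re}\Lambda\le-a$ with $a$ large. Since $\operatorname{Re}F^{1/2}\ge(\operatorname{Re}F)^{1/2}$, formula (16) gives

$$
\left|\frac{\partial_x(\psi\tilde\psi)(x)}{\partial_x(\psi\tilde\psi)(x_0)}\right|\le C\exp\Bigl(-2\int_{x_0}^x\bigl(s^2/4k^2+a\bigr)^{1/2}ds\Bigr)\le C_a\,x^{-2ka}e^{-x^2/2k}.
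$$

Combine this with (24) at the point $x_0$. The part of the series (21) lying in that half-plane is then $O(x^{-2ka}e^{-x^2/2k})$, and only finitely many terms remain.

It follows that $u-\tilde u=O(x^Me^{-x^2/2k})$ for some $M$. Taking $\tilde w=w^\pm$, we see that $u$ has the same asymptotic series as $u^\pm$. So $\psi\sim\hat\psi$, locally uniformly in $\lambda$. As $a$ is arbitrary, (21) and (ii) give the first formula in (22). The second follows because $\rho_+=-iS$ for $w^-$, by (ii) and (20).

(iv) Apply the last bound to all shifts of $w$ and $w^+$, and use $2w_j^2=u_j+u_{j+1}-2\lambda_j$. This gives $w-w^+=O(x^Me^{-x^2/2k})$, so Lemma 3.1 applies. ∎

For non-resonant parameters, the asymptotic parameters reduce to $m$ numbers.

**Theorem 5.2.** *Let the parameters be non-resonant. A solution is degenerated of type $I$ on the positive axis if and only if $P_0=\Pi_I^*$ and $P_3=\Pi_I$. In that case, as $x\to+\infty$,*

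$$
u-u^\pm\sim-2i\,e^{-x^2/2k}\sum_{j\in I}c_j^\pm S_j\Bigl(\frac xk\Bigr)^{2k\lambda_j-2\mu-k}\Bigl(1+\sum_{r\ge1}d_{jr}x^{-2r}\Bigr), \tag{25}
$$

*where the $d_{jr}$ depend only on $I$ and the parameters, and*

$$
S_j=(2\pi)^{k/2}\,\frac{\prod_{l\in I,\,l\ne j}\Gamma(\lambda_j-\lambda_l)}{\prod_{l\notin I}\Gamma(\lambda_j-\lambda_l)},\qquad
c_j^+=\frac{P_1(t_j)}{\prod_{l\notin I}(1-t_j/t_l)},\qquad c_j^-=c_j^+-1 . \tag{26}
$$

*The map $w\mapsto(c_j^+)_{j\in I}$ is a bijection from these solutions onto $\mathbb C^m$.*

*Proof.* Necessity is Theorem 4.1. By non-resonance, the coefficient of $\Psi_2$ in (23) is holomorphic at the points $\lambda_j-r$, $j\in I$. So we may take $\rho_+=W_{12}/(A^2W_{01}W_{02})$.

Subtracting the two formulae in (23) gives $-iS=W_{13}/(A^2W_{01}W_{03})$. Hence

$$
\frac{\rho_+}{-iS}=\frac{W_{12}W_{03}}{W_{02}W_{13}}=\frac{P_1(t)}{\prod_{l\notin I}(1-t/t_l)} .
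$$

This periodic function equals $c_j^+$ at every point $\lambda_j-r$. The poles of $S$ are simple, and its residue at $\lambda_j-1$ is $S_j$. Now (20) and (22) give (25) and (26).

Let $\mathcal M_I$ be the part of the manifold (11) on which $P_0=\Pi_I^*$ and $P_3=\Pi_I$. Its equation is

$$
P_1(t)+\frac{(-t)^{N-m}}{\prod_{l\notin I}t_l}\,P_2(1/t)=\prod_{l\notin I}\Bigl(1-\frac t{t_l}\Bigr). \tag{27}
$$

This fixes the coefficients of $1,t,\dots,t^{g-m}$ in $P_1$, leaves the other $m$ coefficients free, and then determines $P_2$. The $t_j$ are distinct and nonzero, so $c^+$ maps $\mathcal M_I$ bijectively onto $\mathbb C^m$. By Proposition 2.3, the map $w\mapsto c^+$ is injective.

To prove surjectivity, let $w$ correspond to $v\in V$ as in Lemma 3.1. By (2) and (3), $u$ is a quadratic polynomial in the $w_j$. So $u-u^+$ is a linear function of $v$, up to an error exponentially smaller than $e^{-x^2/2k}$.

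The $m$ formal series in (25) have distinct leading exponents and nonzero leading coefficients, so they are linearly independent. By uniqueness of asymptotic expansions, $v\mapsto c^+$ is linear. It is injective and $\dim V=m$, so it is onto.

Every point of $\mathcal M_I$ thus belongs to a degenerated solution. Sufficiency now follows from Proposition 2.3. ∎

The shift preserves the $P_n$. So (25), with shifted indices and the same constants $c^\pm$, describes every $u_j$, and through (3) every $w_j$ and $f_j$.

By rotation, for non-resonant parameters, a solution is degenerated of type $I$ on $\arg x=\pi n/2$ exactly when the following holds: of the two polynomials $P_{n-1}$ and $P_n$, the one with odd index is $\Pi_I$ and the one with even index is $\Pi_I^*$.

*Remark.* Take $g=1$ and $I=\{2\}$, and put $\alpha=\alpha_0-\frac12$, $\beta=-2\alpha_1$. Then $y\sim\beta/(2X)$, and (25) gives

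$$
y-y^\pm\sim-ic^\pm\,\frac{\sqrt\pi\;2^{\frac12+\alpha-\beta}}{\Gamma(\frac12+\alpha-\frac\beta2)\,\Gamma(-\frac\beta2)}\,X^{2\alpha-2\beta-1}e^{-X^2}.
$$

This agrees with [10, Theorem 6.3], where $c^+=s_3/(s_1+s_3)$ and $c^-=-s_1/(s_1+s_3)$. For $g=2$ there are ten two-parameter families, five one-parameter families and one isolated solution on each half-axis.

## 6. Connection formulae between different rays

On the negative axis, the asymptotic parameters of $w$ are by definition those of $-w(-x)$, which solves the same chain.

**Theorem 6.1.** *Let the parameters be non-resonant, and let $|I|,|J|\le g$. Let $K$ be the complement of $I\cup J$, and put $d=|K|$. A solution degenerated of type $I$ at $+\infty$ and of type $J$ at $-\infty$ exists if and only if*

$$
I\cap J=\emptyset\qquad\text{and}\qquad d(\lambda_l-\lambda_{l'})\in\mathbb Z\quad\text{for all }l,l'\in K .
$$

*It is then unique. Its asymptotic parameters, for $j\in I$ at $+\infty$ and for $j\in J$ at $-\infty$, are*

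$$
c_j^\pm=\pm\frac12+\frac i2\cot\bigl(\pi d(\lambda_j-\lambda_l)\bigr),\qquad l\in K . \tag{28}
$$

*In particular, if no difference $\lambda_j-\lambda_l$ with $0\le j<l<N$ is rational, exactly $(2g+1)!/(g!)^2$ solutions are degenerated at both ends of the real axis.*

*Proof.* By Theorem 5.2, such a solution exists exactly when $P_1=\Pi_J$ and $P_2=\Pi_J^*$ satisfy (27). It is unique by Proposition 2.3.

With these values, the left side of (27) is divisible by $\Pi_J$. This forces $I\cap J=\emptyset$. After division, the equation becomes

$$
1+\frac{(-t)^d}{\prod_{l\in K}t_l}=\Pi_K(t).
$$

It holds exactly when the $d$ distinct numbers $t_l$, $l\in K$, have the same $d$-th power.

Then (26) gives $c_j^+=1/\Pi_K(t_j)=1/(1-(t_j/t_l)^d)$, which is (28). The negative axis is symmetric. If no difference is rational, then $d=1$ and $|I|=|J|=g$, which gives the count. ∎

**Theorem 6.2.** *(i) Let the parameters be non-resonant. A solution degenerated of types $I$ and $J$ on the rays $\arg x=0$ and $\arg x=\pi/2$ exists if and only if $J=I$ and*

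$$
\sum_j\sigma_jt_j^{-r}=0,\qquad 1\le r\le\frac{k-1}2 .
$$

*It is then the Borel sum $w^+$. For $k=1$ there is no condition on the parameters.*

*(ii) Let the parameters be arbitrary, and let $w$ be degenerated of types $I$ and $J$ on these two rays. Then*

$$
\mathcal D(\lambda)=ie^{i\pi\nu/2}\,\frac{\prod_{j\in J}\gamma(1+\lambda-\lambda_j)}{\prod_{j\in I}\gamma(1+\lambda-\lambda_j)}
$$

*is $e^{i\pi\nu/2}$ times a polynomial. At each simple zero $\lambda_*$ of $\mathcal D$, the asymptotic parameters of $w$ and of its rotation $w^\circ$ satisfy*

$$
\operatorname*{Res}_{\lambda_*}\rho_+\cdot\operatorname*{Res}_{-\lambda_*}\rho^\circ_-=-\frac i{\mathcal D'(\lambda_*)^2}. \tag{29}
$$

*Proof.* In both cases, Theorem 4.1 gives $\Pi_I^*=P_0=\Pi_J^*$ and $P_1=\Pi_J$.

(i) By non-resonance, $J=I$. Then $c^+=0$, so $w=w^+$. Equation (27) admits $P_1=\Pi_I$ exactly when

$$
\Pi_I(t)\equiv\prod_{l\notin I}(1-t/t_l)\pmod{t^{g-m+1}} .
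$$

Take logarithms and use $g-m=(k-1)/2$. Theorem 5.2 supplies the solution when the condition holds.

(ii) Since $\Pi_I^*=\Pi_J^*$, the ratio of gamma functions in $\mathcal D$ is rational. Apply (18) to $w^\circ$. It shows that the recessive solution on the imaginary axis is

$$
\psi_*(x,\lambda)=\psi^\circ(-ix,-\lambda)=\prod_{j\in J}\gamma(1+\lambda-\lambda_j)\,\Psi_1 .
$$

Hence $\mathcal D=W(\psi,\psi_*)$ is entire, and the rational factor is a polynomial.

Moreover, $\chi_+=\psi_*/\mathcal D$ and $\chi^\circ_-(-ix,-\lambda)=i\psi/\mathcal D$. At $\lambda_*$ we have $\psi_*=b\psi$ for some $b\ne0$. The two residues are therefore $b/\mathcal D'(\lambda_*)$ and $-i/(b\,\mathcal D'(\lambda_*))$, which proves (29). ∎

Thus, in the resonant case, a parameter attached to a simple zero of $\mathcal D$ is inverted on passing from one half-axis to the next, by (29). It is shifted by a constant on crossing a half-axis, by (20). For $g=1$, this is the pattern of the formulae for the classical solutions in [10, Section 5].
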